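\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\calR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Rescaled profiles for periodic gCLM]{The Periodic Generalized Constantin--Lax--Majda Equation:\\ A Short Construction of Rescaled Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hou, Qin, and Song that the generalized Constantin--Lax--Majda equation has a finite-period or whole-line rescaled profile for each $0<a<1$, with all of its conclusions on shape, regularity, and asymptotics. The Biot--Savart law is written as an integral of Dirichlet resolvents on a three-dimensional ball, so that shape preservation follows from the maximum principle. The period is a second unknown in Schauder's theorem, and a normalization away from the origin reduces invariance to one sublinear inequality.
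\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns blowup profiles for the generalized Constantin--Lax--Majda (gCLM) equation
\begin{equation}\label{eq:gclm}
 \omega_t+au\omega_x=u_x\omega,\qquad u_x=H_\pi\omega,\qquad u(0,t)=0,
\end{equation}
with odd $2\pi$-periodic vorticity. Here the Hilbert transforms on $\T_L=\R/(2L\mathbb Z)$ and on $\R$ are
\[
 H_Lv(x)=\frac1{2L}\operatorname{p.v.}\int_{-L}^Lv(y)\cot\frac{\pi(x-y)}{2L}\dd y,
 \qquad
 H_\infty v(x)=\frac1\pi\operatorname{p.v.}\int_\R\frac{v(y)}{x-y}\dd y.
\]
When a growing solution is rescaled, its period may stay bounded or tend to infinity. The domain of a profile is therefore one of the unknowns. Hou, Qin, and Song \cite{HQS} solved this problem for all $0<a<1$, and our purpose is to give a simpler proof of their theorem.

\subsection{The stationary equation and the main result}

As in \cite{HQS}, a \emph{rescaled profile} consists of a half-period $L\le\infty$, rates $c_l,c_\omega$, and odd functions $\Omega,U$ on $\T_L$ (on $\R$ if $L=\infty$) such that
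\begin{gather}
 (c_lx+aU)\Omega'=(c_\omega+U')\Omega,\qquad U'=H_L\Omega,\label{eq:profile}\\
 c_l\ge0,\qquad c_\omega<0,\qquad c_l=0\ \text{ if }L<\infty,\label{eq:rates}\\
 \Omega(x)=-x+x^3+O(x^5)\quad\text{as }x\to0.\label{eq:origin}
\end{gather}

\begin{theorem}[{Rescaled profiles; \cite[Theorem 1.2]{HQS}}]\label{thm:main}
Let $0<a<1$. There is a rescaled profile with $L\in(1,\infty]$ that is smooth on $(-L,L)$, and for which $f(x)=-\Omega(x)/x$ is positive, nonincreasing, and convex as a function of $x^2$ on $[0,L)$. It satisfies one of the following alternatives.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Finite period: $L<\infty$.)} We have $\Omega\in C^1(\T_L)$ and, with constants $A>0$ and $p_L\ge(3-a)/(2a)>1$,
\[
 f(L-t)\sim At^{p_L},\qquad f'(L-t)\sim-p_LAt^{p_L-1}\qquad(t\downarrow0).
\]
\item \textup{(Focusing: $L=\infty$, $c_l>0$.)} The exponent $\rho=1-c_\omega/c_l$ exceeds $2$, and $f(x)\sim Ax^{-\rho}$ as $x\to\infty$, with $A>0$. Moreover, $f^{(m)}(x)=O((1+|x|)^{-\rho})$ for each $m\ge0$.
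\item \textup{(Critical: $L=\infty$, $c_l=0$.)} Both $f$ and $\Omega$ are Schwartz functions. With $b=\frac2\pi\int_0^\infty f\dd x$ and $b_2=\frac2\pi\int_0^\infty x^2f\dd x$,
\[
 \frac{\log f(x)}{x^2}\longrightarrow-\frac{(1-a)b}{2ab_2},\qquad U(x)\sim\frac{b_2}x\qquad(x\to\infty).
\]
\end{enumerate}
\end{theorem}

The complementary theorem of \cite{HQS} on steady states is independent of this one, and Appendix~\ref{app:steady} gives a brief proof of it. We do not revisit the further results of that paper on which alternative occurs for which $a$.

\subsection{Related work}

Equation \eqref{eq:gclm} was proposed by Okamoto, Sakajo, and Wunsch \cite{OSW}. It contains the models of Constantin, Lax, and Majda \cite{CLM} at $a=0$ and of De Gregorio \cite{DG} at $a=1$. Elgindi and Jeong \cite{EJ} found smooth whole-line profiles for small $|a|$. Finite-period profiles were observed numerically by Lushnikov, Silantyev, and Siegel \cite{LSS}, and constructed for $a$ near $1$ by Chen \cite{Chen}.

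Huang, Qin, Wang, and Wei \cite{HQWW} treated the whole line for every $a\le1$, allowing $c_l<0$. We take from them the use of Schauder's theorem, the class of functions that are nonincreasing and convex in $x^2$, the reconstruction formula \eqref{eq:R}, and the fact that this formula preserves the class. The whole-line tails, and the integral identity behind $\rho>2$, also go back to their paper.

The closest work is \cite{HQS}, whose noncritical profiles are realized by smooth periodic blowup in \cite{HQS2}. There a period is assigned to each input $f$ by solving a scalar equation. Uniqueness of that period and shape preservation are both proved by decomposing $f$ into parabolic caps and expanding the transform of each cap in series. Quantitative kernel comparisons then give an invariant set, and the bound $\rho>2$ rests on moment results imported from \cite{HQWW}. None of these steps is needed here. We do borrow from \cite{HQS} the subtraction of $f(L)$ from the input, the product argument for convexity in Lemma~\ref{lem:R}, and the asymptotic calculations in Sections~\ref{sec:finite} and~\ref{sec:critical}. Our bootstrap at the origin adapts the one used there at the periodic endpoint.

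\subsection{Strategy of the proof}

There are three simplifications.

First, division by $x$ turns $\partial_x^2$ on odd $2L$-periodic functions into the radial Dirichlet Laplacian on the ball of radius $L$ in $\R^3$. By the classical formula for a fractional power \cite{Bal}, the Biot--Savart law becomes
\[
 \frac Ux=(-\Delta)^{-1/2}f=\frac2\pi\int_0^\infty(\mu^2-\Delta)^{-1}f\dd\mu .
\]
Three applications of the maximum principle in the variable $s=x^2$ show that each resolvent preserves monotonicity and convexity. They also give a majorant that is independent of $L$, so continuity up to $L=\infty$ follows by dominated convergence.

Second, we never solve for the period of a given input. The number $k=L^{-2}$ is a coordinate of the fixed-point problem and is corrected by a residual, as in the usual reduction of a complementarity problem to a fixed point. The residual vanishes only if $c_l\ge0$ and $kc_l=0$.

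Third, we fix the length scale by prescribing the transport coefficient at $x=1$, and impose \eqref{eq:origin} only at the end. The invariant set then needs just one bound, $g\ge1-Mx$. The map replaces $M$ by $CM^\gamma$ with $\gamma<1$, so any large $M$ will do.

\subsection{Conventions and organization}

A \emph{shape} is a continuous nonincreasing function $f:[0,\infty)\to[0,1]$ such that $f(0)=1$ and $s\mapsto f(\sqrt s)$ is convex. Values at $\infty$ are limits. Derivatives of shapes are right derivatives. Comparing a tangent with the chord from $s=0$ gives
\begin{equation}\label{eq:slope}
 0\le-xf'(x)\le2(1-f(x))\le2\qquad(x>0).
\end{equation}
In particular, $xf$ is Lipschitz. Shapes are extended evenly to $\R$.

We use the following textbook facts. A continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point (Schauder). Bernstein polynomials approximate a continuous function uniformly and inherit its endpoint values, monotonicity, and convexity. The transform $H_L$ has multiplier $-i\operatorname{sgn}\xi$, so it preserves the Sobolev spaces $H^m$. It preserves local $C^{m,\alpha}$ regularity for $0<\alpha<1$ (Privalov), provided $v\in L^1(\T_L)$, or $v/(1+|x|)\in L^1(\R)$ if $L=\infty$. Finally, for $1<q<\infty$, the transform $H_\infty$ is bounded on $L^q$ and antisymmetric in the pairing of $L^q$ with $L^{q'}$ (M.~Riesz).

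Section~\ref{sec:velocity} studies the velocity operator, and Section~\ref{sec:existence} constructs a solution of \eqref{eq:profile}. Section~\ref{sec:regularity} establishes its properties and completes the proof of Theorem~\ref{thm:main}.

\section{The velocity operator}\label{sec:velocity}

Throughout this section, $f$ is a shape with $f(\infty)=0$, and $3\le L\le\infty$. We first treat a single resolvent and then integrate over its parameter.

\subsection{Shape preservation by the resolvent}

For $\mu>0$, the Dirichlet Green function of $\mu^2-\partial_x^2$ on $(0,L)$, extended by zero, is the symmetric kernel
\[
 G_L(x,y)=\frac{\sinh\mu x}{\mu}\bigl(\cosh\mu y-\coth(\mu L)\sinh\mu y\bigr)_+\qquad(0\le x\le y).
\]
It is positive on $(0,L)^2$ and continuous in $L\in[3,\infty]$, and
\begin{equation}\label{eq:green}
 0\le G_L(x,y)\le G_\infty(x,y)=\frac{e^{-\mu|x-y|}-e^{-\mu(x+y)}}{2\mu},
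 \qquad\int_0^\infty\frac yx\,G_\infty(x,y)\dd y=\frac1{\mu^2}.
\end{equation}
At $x=0$, the quotient $G_L/x$ is read as its limit. Define
\[
 v_\mu(x)=\int_0^L\frac yx\,G_L(x,y)\bigl(f(y)-f(L)\bigr)\dd y,
 \qquad d_\mu(x)=v_\mu(0)-v_\mu(x).
\]
By \eqref{eq:green}, $0\le v_\mu\le\mu^{-2}$. Also $v_\mu=0$ on $[L,\infty]$; when $L=\infty$, this follows from \eqref{eq:green} and $f(\infty)=0$. The radial Laplacian of $\R^3$ is $\Delta v=(xv)''/x$, so
\begin{equation}\label{eq:resolvent}
 (\mu^2-\Delta)v_\mu=f-f(L)\qquad(0<x<L).
\end{equation}
If $f_n\to f$ uniformly and $L_n\to L$ in $[3,\infty]$, then $f_n(L_n)\to f(L)$. Dominated convergence and \eqref{eq:green} therefore show that $v_\mu(x)$ is continuous in $(f,L)$ for each $x\ge0$.

\begin{lemma}\label{lem:shape}
The function $d_\mu$ is nondecreasing and concave in $x^2$ on $[0,\infty)$, and
\begin{equation}\label{eq:majorant}
 0\le d_\mu(x)\le\min\{\mu^{-2},x^2/6\}.
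\end{equation}
\end{lemma}

\begin{proof}
The conclusions survive pointwise limits. We may thus assume that $L<\infty$ and, by Bernstein approximation, that $F(s)=f(\sqrt s)-f(L)$ is a polynomial on $[0,L^2]$ with $F(L^2)=0$ and $F'\le0\le F''$.

In the variable $s=x^2$ we have $\Delta=4s\partial_s^2+6\partial_s$. This operator lowers degrees, so \eqref{eq:resolvent} has a polynomial solution. The bounded solution $V(s)=v_\mu(\sqrt s)$ differs from it by a multiple of $\sinh(\mu\sqrt s)/\sqrt s$, and is therefore smooth on $[0,L^2]$. Differentiating \eqref{eq:resolvent}, we see that $Z_j=(-1)^jV^{(j)}$ satisfies
\[
 \mu^2Z_j-4sZ_j''-(6+4j)Z_j'=(-1)^jF^{(j)}\ge0\qquad(j=0,1,2).
\]
At a minimum point of $Z_j$ in $[0,L^2)$ we have $Z_j'\ge0$ and $sZ_j''\ge0$, and hence $Z_j\ge0$. Thus $Z_j\ge0$ on $[0,L^2]$ as soon as $Z_j(L^2)\ge0$.

Now $Z_0(L^2)=0$, so $V\ge0$. Since $V(L^2)=0$, this forces $Z_1(L^2)\ge0$. The equation for $j=0$ at $s=L^2$ reads $4L^2Z_2=6Z_1$, so $Z_2(L^2)\ge0$ as well. Hence $V$ is nonincreasing and convex, and so is its extension by zero. Finally, the same equation at $s=0$ gives $-6V'(0)\le F(0)\le1$, and convexity yields $V(0)-V(s)\le s/6$.
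\end{proof}

\subsection{Uniform bounds and the Biot--Savart law}

We now set
\[
 D(x)=D_{f,L}(x)=\frac2\pi\int_0^\infty d_\mu(x)\dd\mu .
\]

\begin{lemma}\label{lem:D}
The function $D$ is continuous, nondecreasing, concave in $x^2$, and constant for $x\ge L$. For each $x\ge0$, the value $D_{f,L}(x)$ is continuous in $(f,L)$. There is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:Dbounds}
 0\le D(x)\le x,\qquad D(1)\ge c_0\bigl(f(1)-f(2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The integral in $\mu$ of the majorant \eqref{eq:majorant} is $2x/\sqrt6$. Lemma~\ref{lem:shape} and dominated convergence thus give everything except the lower bound for $D(1)$.

Fix smooth radial probability densities $\psi_1,\psi_2$ on $\R^3$, compactly supported in $\{0<|z|<1\}$ and $\{2<|z|<3\}$ respectively, and let $\psi=\psi_1-\psi_2$. Both $\psi$ and $\Delta\psi$ have integral zero. Monotonicity of $f$ and \eqref{eq:resolvent} give
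\[
 f(1)-f(2)\le\int_{\R^3}\bigl(f-f(L)\bigr)\psi\dd z
 =-\int_{\R^3}d_\mu\,(\mu^2-\Delta)\psi\dd z .
\]
By Lemma~\ref{lem:shape}, $0\le d_\mu\le9d_\mu(1)$ on $[0,3]$. For $\mu\le1$, the right side is therefore at most an absolute constant times $d_\mu(1)$. Integrate over $0<\mu<1$.
\end{proof}

\begin{lemma}\label{lem:BS}
Suppose that $f(L)=0$ and $b:=D(L)<\infty$. For $|x|\le L$, put
\[
 \Omega(x)=-xf(x),\qquad U(x)=x\bigl(b-D(|x|)\bigr),
\]
and extend both periodically if $L<\infty$. Then $U\in C^1$, $U'=H_L\Omega$, and $U>0$ on $(0,L)$. If $L=\infty$, then
\begin{equation}\label{eq:line}
 b=\frac2\pi\int_0^\infty f\dd y,\qquad
 U(x)=\frac1\pi\int_0^\infty yf(y)\log\left|\frac{x+y}{x-y}\right|\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Since $v_\mu(x)\downarrow0$ as $x\uparrow L$, monotone convergence gives
\[
 b=\frac2\pi\int_0^\infty v_\mu(0)\dd\mu,\qquad
 U(x)=\frac2\pi\int_0^\infty xv_\mu(x)\dd\mu>0\quad(0<x<L).
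\]
If $L<\infty$, write $xf=\sum_{n\ge1}w_n\sin\xi_nx$ with $\xi_n=n\pi/L$. The sine coefficients of $xv_\mu$ are $w_n/(\mu^2+\xi_n^2)$, so those of $U$ are $w_n/\xi_n$. Thus $U'=\sum w_n\cos\xi_nx=H_L\Omega$ in distributions.

If $L=\infty$, then $v_\mu(0)=\int_0^\infty ye^{-\mu y}f(y)\dd y$, and $\int_0^\infty G_\infty\dd\mu=\frac12\log|(x+y)/(x-y)|$ by Frullani's integral. Tonelli's theorem gives \eqref{eq:line}, and differentiation gives $U'=H_\infty\Omega$ in distributions.

In both cases $\Omega$ is Lipschitz, so $H_L\Omega$ is continuous.
\end{proof}

\section{Existence and reconstruction of a profile}\label{sec:existence}

Our unknowns are $k=L^{-2}$ and a shape $g$, which at a fixed point will be proportional to $c_l+aU/x$. Fix $0<a<1$ and put
\[
 \beta=\frac{1-a}a,\qquad\delta=\frac a9,\qquad
 \gamma=\frac{\beta\delta}{1-\delta}=\frac{1-a}{9-a}\in(0,1).
\]

\subsection{The admissible set}

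For a constant $M\ge1$ to be chosen, let
\[
 \K=\{g\text{ a shape}:\ g(1)=1-\delta,\ \ g(x)\ge1-Mx\text{ for all }x\ge0\}.
\]
This set is convex and contains $(1-\delta x^2)_+$. It is equicontinuous at $0$ by definition, and elsewhere by \eqref{eq:slope}. By the Arzel\`a--Ascoli theorem, it is compact in the norm $\sup_{x\ge0}|g(x)|/(1+x)$. In particular, a sequence in $\K$ converges in this norm if and only if it converges pointwise.

For $g\in\K$, define on the interval where $g>0$
\begin{equation}\label{eq:R}
 r=\beta\,\frac{1-g}g,\qquad
 \calR g(x)=g(x)^{1/a}\exp\left(-\int_0^x\frac{r(y)}y\dd y\right),
\end{equation}
and let $\calR g=0$ where $g=0$.

\begin{lemma}\label{lem:R}
For $g\in\K$, the function $f=\calR g$ is a shape with $f(\infty)=0$, and
\[
 f(1)-f(2)\ge c_1M^{-\gamma},
\]
where $c_1>0$ depends only on $a$. If $g_n\to g$ in $\K$, then $\calR g_n\to\calR g$ uniformly.
\end{lemma}

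\begin{proof}
Since $1/a=1+\beta$, the quotient $f/g$ is positive, nonincreasing, and at most $1$ on the interval where $g>0$. On that interval,
\begin{equation}\label{eq:fprime}
 -\frac{f'}x=\left(-\frac{g'}{ax}+\beta\,\frac{1-g}{x^2}\right)\frac fg .
\end{equation}
Both terms in parentheses are nonnegative and nonincreasing, because $g$ is a shape. So is $-f'/x$, which means that $f$ is nonincreasing and convex in $x^2$. As $0\le f\le g$, the extension by zero is a shape.

On $[1,\infty)$ we have $r\ge r(1)=\gamma$, so $f(x)\le f(1)x^{-\gamma}$. Hence $f(\infty)=0$ and $f(1)-f(2)\ge(1-2^{-\gamma})f(1)$. On $(0,1)$ we have $r(y)\le\gamma\min\{My/\delta,1\}$, so
\[
 \int_0^1\frac{r(y)}y\dd y\le\gamma\log\frac{eM}\delta,
 \qquad f(1)\ge(1-\delta)^{1/a}\left(\frac{\delta}{eM}\right)^\gamma.
\]
This proves the lower bound.

Let $g_n\to g$. If $g(x)>0$, then $\calR g_n(x)\to f(x)$ by dominated convergence, since the integrands in \eqref{eq:R} are at most $\beta M/g_n(x)$. If $g(x)=0$, then $\calR g_n(x)\le g_n(x)\to0$. Monotone functions that converge pointwise on the compact interval $[0,\infty]$ to a continuous limit converge uniformly.
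\end{proof}

Since $\gamma<1$, we can fix $M\ge1$ so large that
\begin{equation}\label{eq:M}
 c_0c_1M^{-\gamma}\ge M^{-1}.
\end{equation}

\subsection{A joint fixed point for the shape and the period}

\begin{proposition}\label{prop:fixed}
There are $g\in\K$ and $L\in[3,\infty]$ such that, with $f=\calR g$ and $D=D_{f,L}$,
\[
 D(1)>0,\qquad g=1-\delta\,\frac{D}{D(1)},\qquad g(L)=0\ \text{ if }L<\infty.
\]
\end{proposition}

\begin{proof}
Given $(g,k)\in\K\times[0,\delta]$, let $L=k^{-1/2}\in(3,\infty]$, $f=\calR g$, and $D=D_{f,L}$. Lemmas~\ref{lem:D} and~\ref{lem:R} and \eqref{eq:M} give $D(1)\ge1/M$. Hence
\[
 h=1-\delta\,\frac D{D(1)}
\]
is continuous, nonincreasing, and convex in $x^2$, with $h(1)=1-\delta$ and $1-Mx\le h(x)\le1$. In particular, $h_+\in\K$, and $h(x)/x^2$ extends continuously to $[1,\infty]$ with value $0$ at $\infty$. Define
\[
 \Phi(g,k)=(h_+,\,k-\varepsilon),\qquad\varepsilon=\min_{1\le x\le L}\frac{h(x)}{x^2}.
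\]
Taking $x=L$ shows that $\varepsilon\le k$. Convexity gives $h(x)\ge1-\delta x^2$ for $x\ge1$, so $\varepsilon\ge k-\delta$. Thus $\Phi$ maps $\K\times[0,\delta]$ into itself.

If $(g_n,k_n)\to(g,k)$, the same two lemmas give $h_n\to h$ pointwise, and hence locally uniformly by monotonicity. Since $|h_n|\le1+Mx$, the quotients $h_n/x^2$ converge uniformly on $[1,\infty]$. Together with $L_n\to L$, this gives $\varepsilon_n\to\varepsilon$. So $\Phi$ is continuous.

Schauder's theorem provides a point at which $g=h_+$ and $\varepsilon=0$. Then $h\ge0$ on $[1,L]$. As $h$ is nonincreasing and constant beyond $L$, it is nonnegative everywhere, so $g=h$. If $L<\infty$, then $h$ also has a zero in $[1,L]$, and therefore $g(L)=0$.
\end{proof}

\subsection{Recovery of the stationary equation}

From now on, $g,L,f,D$ are those of Proposition~\ref{prop:fixed}. Put $\kappa=aD(1)/\delta$, so that $\kappa g=\kappa-aD$. Since $g\ge0$, the number $b=D(L)$ satisfies $0<b\le\kappa/a$. Also $f(L)=0$, whether $L$ is finite or not. Let $\Omega,U$ be given by Lemma~\ref{lem:BS}, and set
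\begin{equation}\label{eq:def-rates}
 c_l=\kappa-ab=\kappa g(L),\qquad c_\omega=\kappa-b=c_l-(1-a)b .
\end{equation}
Then $c_l\ge0$, with equality if $L<\infty$, and
\begin{equation}\label{eq:W}
 W:=c_lx+aU=\kappa xg .
\end{equation}
Since $U>0$ on $(0,L)$, both $g$ and $f$ are positive on $[0,L)$. By \eqref{eq:fprime} and $1+\beta=1/a$, almost everywhere on $(0,L)$ we have
\[
 \frac{\Omega'}\Omega=\frac1x+\frac{g'}{ag}-\beta\,\frac{1-g}{xg}
 =\frac{W'/a-\beta\kappa}{W}=\frac{c_\omega+U'}{W}.
\]
By parity, \eqref{eq:profile} holds almost everywhere.

\section{Regularity and endpoint behavior}\label{sec:regularity}

We first show that this solution is smooth in the interior. We then treat the three alternatives in turn, estimate the derivatives on the line, and rescale.

\subsection{Interior smoothness}

By \eqref{eq:R} and \eqref{eq:W}, on $(-L,L)$ we have
\begin{equation}\label{eq:bootstrap}
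 g(x)=\frac{c_l}\kappa+\frac a\kappa\int_0^1U'(tx)\dd t,\qquad
 \Omega'(x)=-\frac{c_\omega+U'(x)}\kappa\,g(x)^\beta\exp\left(-\int_0^1r(tx)\frac{\mathrm dt}t\right),
\end{equation}
the second identity holding almost everywhere. Suppose that $\Omega\in C^{m,1/2}_{\rm loc}(-L,L)$; this is true for $m=0$ because $\Omega$ is Lipschitz. Then $U'=H_L\Omega$ belongs to the same class, and so do $g$, $g^\beta$, and $r$. Since $r(0)=0$, the norm of $x\mapsto r(tx)$ in $C^{m,1/2}[-R,R]$ is $O(t^{1/2})$ for each $R<L$. The last integral in \eqref{eq:bootstrap} is therefore in $C^{m,1/2}_{\rm loc}$, and hence so is $\Omega'$. By induction, $\Omega$, $U$, and $f=-\Omega/x$ are smooth on $(-L,L)$.

\subsection{The finite-period endpoint}\label{sec:finite}

Let $L<\infty$. Then $c_\omega=-(1-a)b<0$ and $U=bxg$. Since $\Omega$ is Lipschitz on $\T_L$, we have $U'\in C^{0,1/2}(\T_L)$, and
\[
 \nu:=-U'(L)=-H_L\Omega(L)=\frac1L\int_0^Lyf(y)\tan\frac{\pi y}{2L}\dd y>0 .
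\]
On the other hand, $\nu=-bLg'(L-)\le2b$ by \eqref{eq:slope}. At $x=L-t$ we have $U'=-\nu+O(t^{1/2})$ and $U=\nu t+O(t^{3/2})$, so
\[
 \frac{f'}f=\frac{c_\omega+U'}{aU}-\frac1x=-\frac{p_L}t+O(t^{-1/2}),
 \qquad p_L=\frac1a+\frac{(1-a)b}{a\nu}\ge\frac{3-a}{2a}.
\]
The error is integrable, which gives both asymptotic formulas in (i). Since $p_L>1$, the derivative $\Omega'=-f-xf'$ tends to zero at $\pm L$. Thus $\Omega\in C^1(\T_L)$.

\subsection{The focusing tail}

Let $L=\infty$ and $c_l>0$. Then $g=(c_l+aU/x)/\kappa$ decreases to $c_l/\kappa$. By \eqref{eq:def-rates}, $r$ increases to
\[
 \rho=\frac{(1-a)b}{c_l}=1-\frac{c_\omega}{c_l}.
\]
For $x\ge1$, formula \eqref{eq:R} gives, with positive constants $C$ and $C'$,
\begin{equation}\label{eq:tail}
 x^\rho f(x)=Cg(x)^{1/a}\exp\left(\int_1^x\frac{\rho-r(y)}y\dd y\right),
 \qquad0\le\rho-r(x)\le C'\,\frac{U(x)}x .
\end{equation}
Thus $x^\rho f$ is bounded away from zero on $[1,\infty)$ and is $O(x^\eta)$ for each $\eta>0$. Since $f$ is integrable by \eqref{eq:line}, it follows that $\rho>1$. Consequently $c_\omega<0$, $\Omega(\infty)=0$, and $\Omega\in L^q(\R)$ for some $q\in(1,\infty)$.

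To improve this to $\rho>2$, note that $y/(x-y)=x/(x-y)-1$ implies $U'=b-xH_\infty f$. As $f\in L^{q'}$, antisymmetry gives
\[
 \int_\R fU'\dd x=\int_\R xf\,H_\infty f\dd x=\int_\R f\,(b-U')\dd x .
\]
Hence $\int_0^\infty fU'\dd x=\frac b2\int_0^\infty f\dd x$. The profile equation can be written as
\[
 (Wf)'=\bigl(c_\omega+(1+a)U'-aU/x\bigr)f,
\]
and $Wf=-\kappa g\Omega$ vanishes at $0$ and at $\infty$. Moreover, $U/x=b-D\le b$, with strict inequality for $x\ge1$. Integrating over $(0,\infty)$ and dividing by $\int_0^\infty f\dd x$, we obtain
\[
 0>c_\omega+\frac{1+a}2\,b-ab=c_l\left(1-\frac\rho2\right).
\]
So $\rho>2$. Now $\Omega\in L^2$, hence $U'\in L^2$ and $U(x)=O(x^{1/2})$. The integral in \eqref{eq:tail} therefore converges as $x\to\infty$, and $f\sim Ax^{-\rho}$ with $A>0$.

\subsection{The critical tail}\label{sec:critical}

Let $L=\infty$ and $c_l=0$, so that $c_\omega=-(1-a)b<0$. Here $g\to0$ and $r\to\infty$, so $f$ decays faster than any power by \eqref{eq:R}. We split the integral for $U$ in \eqref{eq:line} at $y=x/2$. For $y<x/2$, the quantity $x\log\frac{x+y}{x-y}$ is at most $4y$ and tends to $2y$ as $x\to\infty$. By dominated convergence, this part of $xU(x)$ tends to $b_2$. Using $f(y)\le Cy^{-4}$ and substituting $y=xt$, we bound the other part by
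\[
 \frac Cx\int_{1/2}^\infty t^{-3}\log\left|\frac{1+t}{1-t}\right|\dd t=O(x^{-1}).
\]
Thus $U\sim b_2/x$. It follows that $g=U/(bx)\sim b_2/(bx^2)$ and $r\sim\beta bx^2/b_2$. By \eqref{eq:R}, $x^{-2}\log f(x)\to-\beta b/(2b_2)$, which is the limit in (iii).

\subsection{Derivatives on the whole line}

In both whole-line cases, the asymptotics above give
\begin{equation}\label{eq:weights}
 \Omega W^{-n}\in L^2(1,\infty)\cap L^\infty(1,\infty)\qquad\text{for all }n\ge0.
\end{equation}
Indeed, either $W\ge c_lx$ with $c_l>0$ and $\rho>2$, or $W\sim ab_2/x$ and $\Omega$ decays faster than any power. We have $\Omega'=\Omega\,(c_\omega+U')/W$ and $W'=c_l+aU'$, so repeated differentiation yields
\begin{equation}\label{eq:derivatives}
 \Omega^{(m+1)}=\Omega\left(\frac{U^{(m+1)}}W+Q_m\right)\qquad(m\ge0,\ x>0),
\end{equation}
where $Q_m$ is a polynomial in $1/W$ and the $U^{(j)}$ with $1\le j\le m$. If $\Omega\in H^m(\R)$, then $U'\in H^m(\R)$, so these $U^{(j)}$ are bounded and $U^{(m+1)}\in L^2$. By \eqref{eq:weights}, parity, and interior smoothness, $\Omega\in H^{m+1}(\R)$. Starting from $m=0$, we conclude that $U'$ and all its derivatives are bounded.

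Now \eqref{eq:derivatives} and the Leibniz rule for $f=-\Omega/x$ give
\[
 |f^{(m)}|\le C_m\bigl(1+W^{-N_m}\bigr)f\qquad(x\ge1)
\]
for suitable $C_m,N_m\ge0$. In the focusing case, this is the derivative bound in (ii). In the critical case, it shows that $f$ and $\Omega$ are Schwartz functions.

\subsection{Proof of Theorem~\ref{thm:main}}

Only \eqref{eq:origin} and the bound on the normalized period remain. Since $f$ is smooth and even, $f(x)=1-\sigma x^2+O(x^4)$ for some $\sigma$. Convexity gives $f\ge1-\sigma x^2$, and $f(L)=0$ then forces $\sigma>0$. With $\lambda=\sqrt\sigma$, replace $(\Omega,U,c_l,c_\omega,L)$ by
\[
 \bigl(\lambda\Omega(\cdot/\lambda),\ \lambda^2U(\cdot/\lambda),\ \lambda c_l,\ \lambda c_\omega,\ \lambda L\bigr).
\]
Then $f,b,b_2$ become $f(\cdot/\lambda),\lambda b,\lambda^3b_2$, while $p_L$ and $\rho$ are unchanged. So \eqref{eq:profile}, \eqref{eq:rates}, the shape conditions, and (i)--(iii) are preserved, and \eqref{eq:origin} now holds. Finally, $f\ge1-x^2$ and $f(L)=0$ give $L\ge1$. If $L=1$, then $f(L-t)\ge t$ for $0<t<1$, which contradicts $p_L>1$. Hence $L>1$. \qed

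\appendix
\section{Periodic steady states}\label{app:steady}

This appendix is not used above. The steady states of \cite{HQS} minimize a Rayleigh quotient for the velocity. We use the standard dual problem for the vorticity, in which the sign of the extremizer is immediate. The regularity argument is the same as in \cite{HQS}.

\begin{theorem}[{Steady states; \cite[Theorem 1.1]{HQS}}]
Let $a>0$ and $p=1/a$. There are $\lambda>0$ and an odd function $u\in C^1(\T_\pi)$, positive on $(0,\pi)$ and with simple zeros at $0$ and $\pi$, such that $\omega=-\lambda|u|^{p-1}u$ satisfies
\[
 u'=H_\pi\omega,\qquad a(u\omega)'=(1+a)u'\omega .
\]
Both functions are smooth except possibly at $0$ and $\pi$, and they are smooth everywhere if $p$ is an odd integer. If $p=m+\alpha$ with $m\in\mathbb N_0$ and $0<\alpha<1$, then $u\in C^{m+1,\alpha}$ and $\omega\in C^{m,\alpha}$. If $p$ is an even integer, then $\omega\in C^{p-1,1}$ and $u\in C^{p,\alpha}$ for all $\alpha\in(0,1)$. When $a\le1$, the equation $au\omega'=u'\omega$ holds at every point.
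\end{theorem}

\begin{proof}
For odd $w$, the odd primitive of $-H_\pi w$ is
\[
 Kw(x)=\frac1\pi\int_0^\pi w(y)\log\left|\frac{\sin((x+y)/2)}{\sin((x-y)/2)}\right|\dd y .
\]
The kernel is symmetric. It is positive on $(0,\pi)^2$, because the squares of the two sines differ by $\sin x\sin y$. On the circle, $K$ is convolution with a function in $L^{1+p}$, the dual of $L^{1+a}$, so $K:L^{1+a}(0,\pi)\to C[0,\pi]$ is compact. Thus $\int_0^\pi wKw\dd x$ attains a positive maximum $c$ on the unit ball of $L^{1+a}(0,\pi)$. Replacing $w$ by $|w|$, we may take the maximizer to be nonnegative. Then $u=Kw$ is continuous and positive on $(0,\pi)$, and the Euler--Lagrange equation is $u=cw^a$. Put $\lambda=c^{-p}$ and $\omega=-w$, extended oddly.

Since $u'=H_\pi\omega\in L^2$, both $u$ and $\omega$ are H\"older continuous, and hence $u\in C^1$. The zeros are simple because
\[
 u'(0)=\frac1\pi\int_0^\pi w\cot\frac y2\dd y>0,\qquad
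 u'(\pi)=-\frac1\pi\int_0^\pi w\tan\frac y2\dd y<0 .
\]
Differentiating $u\omega=-\lambda|u|^{p+1}$ gives $a(u\omega)'=(1+a)u'\omega$. If $a\le1$, then $\omega\in C^1$, and the product rule gives $au\omega'=u'\omega$.

Let $N(t)=|t|^{p-1}t$ and $0<\alpha<1$. Whenever $N$ and $u$ are locally $C^{j,\alpha}$, so is $\omega$ (for $j=0$, use $u\in C^1$), and then $u$ is locally $C^{j+1,\alpha}$. The function $N$ is smooth away from zero, and it is a polynomial for odd $p$. It is locally $C^{m,\alpha}$ for $p=m+\alpha$, and locally $C^{p-1,1}$ for even $p$. Induction on $j$ gives the stated regularity of $u$, and composition with $N$ gives that of $\omega$.
\end{proof}

\end{document}
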